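\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capacity}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact and asymptotically sharp higher Markov and Bernstein inequalities on general sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From some degree on, the higher order Markov and Bernstein inequalities for trigonometric polynomials on compact sets are shown to hold with explicit factors and no error term. In the Markov case the extremal polynomial is identified, and the asymptotic factor is also found without an interval condition. For algebraic polynomials we obtain the asymptotic factors on systems of Jordan arcs and curves and, through an extremal problem for entire functions, at corners.

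Classification (MSC 2020): 41A17, 30C10, 30C85
\end{abstract}

\section{Introduction}

Write $\|\cdot\|_X$ for the supremum norm on $X$. By V.~A.~Markov's theorem, a polynomial $P_n$ of degree at most $n$ satisfies
\[
\|P_n^{(k)}\|_{[-1,1]}\le \frac{n^2(n^2-1)\cdots(n^2-(k-1)^2)}{(2k-1)!!}\,\|P_n\|_{[-1,1]},
\]
with equality for the Chebyshev polynomial. Its counterpart at inner points is Bernstein's inequality, whose exact higher order form is due to Duffin and Schaeffer \cite{DS}.

On several intervals the sharp first order factors were found by Totik \cite{Totik01}, in the Markov case asymptotically. Totik and Zhou \cite{TZ} treated higher derivatives. Kalmykov and Nagy \cite{KN} then proved that if $E$ contains $[a-2\rho,a]$ and misses $(a,a+2\rho)$, then trigonometric polynomials of degree at most $n$ satisfy
\begin{equation}\label{KNineq}
\|T_n^{(k)}\|_{[a-\rho,a]}\le(1+o(1))\,n^{2k}\,\frac{8^k\pi^{2k}\,\Omega(E_\bT,e^{ia})^{2k}}{(2k-1)!!}\,\|T_n\|_E ,
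\end{equation}
and that the constant is best possible. Here $\Omega$ measures the singularity of the equilibrium density at the endpoint. Exact Markov inequalities have been available for one subinterval of the period (Videnskii \cite{Vid}) and for inverse images of an interval under an additional restriction (Akturk and Lukashov \cite{AL}). Beyond lines and circles, sharp asymptotic results are known for families of $C^2$ Jordan curves \cite{NT} and for a single $C^2$ Jordan arc \cite{KNT,Totik17}. The survey \cite{Survey} lists as open the cases of several arcs (Problems 3 and 5) and of corners (Problems 2 and 4). At corners the order of growth goes back to Szeg\H{o} \cite{Szego}.

Our aim is to improve \eqref{KNineq} in three ways.
\begin{itemize}
\item \emph{The error term is removed.} For $n\ge n_0$ the best constant is the $k$-th derivative at $a$ of one Chebyshev-type polynomial, the same for every $k$. It is at most $(\cosh nG)^{(k)}(a)$, where $G$ is the periodic Green's function of $E$ (Theorem \ref{thm:exact}). For $k=1$ this means that the $o(1)$ in \eqref{KNineq} can simply be deleted. The Bernstein inequality of \cite{KN} also has an exact form (Theorem \ref{thm:exactB}).
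\item \emph{The interval condition is removed.} The asymptotic factor is determined at every endpoint of a gap of an arbitrary closed set of positive capacity (Theorem \ref{thm:gap}).
\item \emph{The circle is removed.} We find the asymptotic factor for a compact set $K\subset\bC$ which, near the point in question, has a tangent cone and satisfies a capacity density condition. Elsewhere $K$ is arbitrary (Theorems \ref{thm:point}, \ref{thm:norm} and \ref{thm:arcsB}, Corollary \ref{cor:smooth}). This solves Problems 3 and 5 of \cite{Survey}. It answers Problems 2 and 4 in terms of a constant $\Lambda_k(\lambda)$ which depends only on $k$ and on the angle $\pi\lambda$. We do not obtain a closed form for this constant unless $\lambda=1$ or $\lambda=2$.
\end{itemize}

The asymptotic results come from a description of all local scaling limits of bounded polynomials. Passing to entire functions in this way goes back to Bernstein; see \cite{Ganzburg} for sharp constants on an interval. Close recent works are Tao's local Bernstein theory \cite{Tao} and the edge limits of Chebyshev polynomials of Buchecker and Eichinger \cite{BE}. Andrievskii \cite{And} studied Bernstein's inequality at non-interior points of real sets. We construct polynomials by H\"ormander's $\bar\partial$-method, which was recently applied to Markov sets by Bia{\l}as-Cie\.z and Pierzcha{\l}a \cite{BP}. The exact results combine the classical comparison with a cosine (see \cite{DS,Levin}) with the Herglotz representation.

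Section \ref{sec:not} fixes notation and states the results we quote. Section \ref{sec:new} starts with rough estimates for Green's function and the construction of polynomials. It continues with the asymptotic Markov inequalities and ends with the exact one. Bernstein inequalities are the subject of Section \ref{sec:bern}.

\section{Notation, background}\label{sec:not}

The open disk with center $z$ and radius $r$ is $D(z,r)$, the upper half-plane is $\bC_+$, and the unit circle is $\bT$. The order $k\ge1$ is fixed. The letters $C,c$ denote positive constants which may change from line to line. For potential theory see \cite{Ransford}.

Let $K\subset\bC$ be compact with $\capacity K>0$ and equilibrium measure $\nu_K$. Its Green's function
\[
g(z)=g_K(z)=\int\log|z-t|\,d\nu_K(t)-\log\capacity K
\]
is nonnegative and subharmonic in $\bC$, harmonic off $K$, and zero quasi-everywhere on $K$. The Bernstein--Walsh inequality says that $|P_n|\le e^{ng}\|P_n\|_K$. For $J\subset K$ put
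\[
M_{n,k}(J)=\sup\{\|P_n^{(k)}\|_J:\ \deg P_n\le n,\ \|P_n\|_K\le1\},\qquad M_{n,k}(a)=M_{n,k}(\{a\}).
\]
Filling in the bounded components of $\bC\setminus K$ gives the hull $\widehat K$, and changes neither $g$ nor $M_{n,k}$. For $a\in K$ let
\[
g^*(r)=\max_{|z-a|\le r}g(z),\qquad r_n=r_n(a)=\dist\bigl(a,\{g>1/n\}\bigr).
\]
On smooth arcs of $K$, the density of $\nu_K$ is $\omega_K=\frac1{2\pi}(\partial g/\partial\mathbf n_++\partial g/\partial\mathbf n_-)$. At an endpoint $a$ of such an arc, $\Omega(K,a)=\lim_{z\to a}\sqrt{|z-a|}\,\omega_K(z)$.

We call $K$ \emph{thick at} $a$ if there are $c_0,\delta>0$ such that
\begin{equation}\label{thick}
\capacity\bigl(K\cap\overline{D(z,r)}\bigr)\ge c_0r\qquad(z\in K\cap D(a,\delta),\ 0<r\le\delta).
\end{equation}
A continuum of diameter $d$ has capacity at least $d/4$. So \eqref{thick} holds if the points of $K$ near $a$ lie on subcontinua of $K$ with diameters bounded below.

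Let $\Sigma$ be the complement of finitely many disjoint open sectors $S_1,\dots,S_p$, $p\ge1$, with vertex $0$. We say that $K$ has the \emph{tangent cone} $\Sigma$ at $a$ if $\dist(\zeta,(K-a)/r)\to\dist(\zeta,\Sigma)$ as $r\to0$ for every $\zeta$. The convergence is then locally uniform. Let $S_j$ have opening $\pi\lambda_j\le2\pi$ and unit bisector $e_j$. Put $h_j(\zeta)=\re(\zeta/e_j)^{1/\lambda_j}$ in $S_j$ and $h_j=0$ elsewhere, and let $\lambda=\lambda(a)=\max_j\lambda_j$.

In the trigonometric case $E\subset\bR$ is closed and $2\pi$-periodic, and $E_\bT=\{e^{it}:t\in E\}$ has positive capacity. The function
\[
G(z)=2g_{E_\bT}(e^{iz})+\im z
\]
is subharmonic in $\bC$, positive and harmonic off $E$, and satisfies $G(\bar z)=G(z)$. At inner points of $E$ its normal derivative is $2\pi\omega_{E_\bT}(e^{it})$. If $T_n$ is a real trigonometric polynomial of degree at most $n$ and $\|T_n\|_E\le1$, then
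\begin{equation}\label{ellipse}
g_{[-1,1]}(T_n(z))\le nG(z),\qquad\text{and so}\qquad |T_n(z)|\le\cosh nG(z).
\end{equation}
Indeed, in the variable $e^{iz}$ the difference of the two sides of the first inequality is subharmonic and bounded above off $E_\bT$, so the extended maximum principle applies. In upper estimates at real points we may always assume that $T_n$ is real: multiply by a unimodular constant and take the real part. The \emph{interval condition} at $a$ is
\begin{equation}\label{IC}
[a-2\rho,a]\subset E,\qquad (a,a+2\rho)\cap E=\emptyset .
\end{equation}

\subsection{Results from function theory}

We quote three classical theorems.

\smallskip\noindent\textbf{(B)} (Bernstein; see \cite[Ch.~11]{Boas}.) If $F$ is entire and $|F(w)|\le e^{|\im w|}$, then $|F^{(m)}(0)|\le1$. If $F$ is real on $\bR$ and $m\ge2$ is even, equality holds only for $F=\pm\cos w$.

\smallskip\noindent\textbf{(H)} (\cite[Theorem 4.4.2]{Hor}.) If $\varphi$ is subharmonic in $\bC$ and the right side below is finite, then $\bar\partial v=\psi$ has a solution with
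\[
\int|v|^2e^{-2\varphi}(1+|\zeta|^2)^{-2}\,dA\le\int|\psi|^2e^{-2\varphi}\,dA .
\]

\noindent\textbf{(W)} (Kellogg, Warschawski; see \cite[Theorems 3.5, 3.9]{Pom}.) Let $\Psi$ map $\bC_+$ conformally onto a domain whose boundary has at $\Psi(0)$ a corner of opening $\pi\lambda\in(0,2\pi]$, formed by two $C^{1+\eps}$ arcs. Then $(\Psi(w)-\Psi(0))/w^\lambda$ and $\Psi'(w)/w^{\lambda-1}$ extend continuously and without zeros to a neighborhood of $0$ in $\overline{\bC_+}$.

\smallskip
For a function $h\ge0$, let $\cB(h)$ be the set of entire functions with $|f|\le e^h$. Let $h^\lambda(\zeta)=\re\zeta^{1/\lambda}$ for $|\arg\zeta|<\pi\lambda/2$, and $h^\lambda=0$ elsewhere. Define
\[
\Lambda_k(\lambda)=\max\{|f^{(k)}(0)|:\ f\in\cB(h^\lambda)\},\qquad0<\lambda\le2 .
\]
This is finite by Cauchy's estimate. It is positive because, by the classical asymptotics of the Mittag-Leffler function $\sum\zeta^j/\Gamma(1+\lambda j)$, a small multiple of that function lies in $\cB(h^\lambda)$. Applying (B) to $f(iw)$ and to $f(-w^2)$ gives
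\begin{equation}\label{values}
\Lambda_k(1)=1,\qquad\Lambda_k(2)=\frac{k!}{(2k)!}=\frac1{2^k(2k-1)!!}.
\end{equation}
The function $e^\zeta$ is extremal for $\lambda=1$. For $\lambda=2$ the only real extremal functions are $\pm\cosh\sqrt\zeta$.

If $\lambda\ge1$, the cone $\{h^\lambda=0\}$ is convex, and
\begin{equation}\label{translate}
f\in\cB(h^\lambda),\quad h^\lambda(\zeta_0)=0\quad\Longrightarrow\quad f(\cdot+\zeta_0)\in\cB(h^\lambda).
\end{equation}
Indeed, $\log|f(\zeta+\zeta_0)|-h^\lambda(\zeta)$ is nonpositive on the cone, and is at most $o(|\zeta|^{1/\lambda})$ in the complementary sector. So the Phragm\'en--Lindel\"of theorem applies.

\section{New results}\label{sec:new}

\subsection{Rough estimates for Green's function}

We begin with a standard consequence of \eqref{thick}.

\begin{lemma}\label{lem:holder}
Let $K$ be thick at $a$. There are $C_0,\alpha>0$ with the following property. Let $z\in K\cap D(a,\delta)$ and $0<s\le t\le\delta$. If $v\ge0$ is subharmonic near $\overline{D(z,t)}$ and vanishes quasi-everywhere on $K$ there, then
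\[
\sup_{D(z,s)}v\le C_0(s/t)^\alpha\sup_{D(z,t)}v .
\]
\end{lemma}

\begin{proof}
Let $4r\le t$, $F=K\cap\overline{D(z,r)}$ and $x=r/\capacity F\in[1,1/c_0]$. Then $g_F\ge\log3x$ on $\partial D(z,4r)$ and $g_F\le\log2x$ on $D(z,r)$. Comparing $v$ with a multiple of $g_F$ by the extended maximum principle, we get
\[
\sup_{D(z,r)}v\le\frac{\log(2/c_0)}{\log(3/c_0)}\sup_{D(z,4r)}v .
\]
Iteration gives the claim.
\end{proof}

In the rest of this subsection $K=\widehat K$ is thick and has a tangent cone at $a=0$. By Lemma \ref{lem:holder}, $g$ is continuous near $0$ and vanishes on $K$ there. Hence $r_n\to0$, and $g^*(r_n)=1/n$ for large $n$.

Every compact subset of $S_j$ misses $K/r$ for small $r$. So Harnack's inequality gives a constant $A\ge1$, and for each $\eta>0$ a constant $C_\eta$, with the following property for small $r$. If $v\ge0$ is harmonic in $D(0,2r)\setminus K$, then
\begin{align}
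A^{-1}v(re_j)&\le v(re_j/2)\le A\,v(re_j),\label{har1}\\
C_\eta^{-1}v(re_j)&\le v(z)\le C_\eta v(re_j)\quad\text{if } z\in S_j,\ |z|=r,\ \dist(z,\Sigma)\ge\eta r.\label{har2}
\end{align}
The other points of the circle $|z|=r$ lie within $2\eta r$ of $K$. Fix $\eta<1/4$ with $C_0(4\eta)^\alpha\le1/(2A)$. For small $r$, if $v\ge0$ is subharmonic near $\overline{D(0,2r)}$ and vanishes on $K$, then Lemma \ref{lem:holder} gives
\begin{equation}\label{har3}
v(z)\le\frac1{2A}\sup_{D(0,2r)}v\quad\text{if } |z|=r,\ \dist(z,\Sigma)<\eta r .
\end{equation}

\begin{lemma}\label{lem:limit}
Every sequence $r\to0$ has a subsequence along which $g(r\zeta)/g^*(r)$ converges locally uniformly in $\bC$ to a function
\begin{equation}\label{hform}
h=\sum_{\lambda_j=\lambda}c_jh_j,\qquad c_j\ge0,\quad\max c_j=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m(r)=\max_jg(re_j)>0$ and $q=g^*/m$. By \eqref{har1}--\eqref{har3}, we have $q(r)\le\max(C_\eta,q(2r)/2)$. So $q$ is bounded near $0$, and $g^*(2r)\le Cg^*(r)$.

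The functions $g(r\zeta)/g^*(r)$ are therefore locally uniformly bounded. On bounded sets they are at most $C\dist(\zeta,K/r)^\alpha$, by Lemma \ref{lem:holder}. Thus a subsequence converges locally uniformly to a continuous $h\ge0$ which vanishes on $\Sigma$ and is harmonic in each $S_j$. By the Herglotz representation, $h=\sum c_jh_j$. Moreover, $\max c_j=\max_{|\zeta|\le1}h=1$.

It remains to exclude the narrower sectors, if there are any. Let $m_1(r)$ and $m_2(r)$ be the maxima of $g(re_j)$ over $\lambda_j=\lambda$ and over $\lambda_j<\lambda$. Let $\lambda'$ be the largest $\lambda_j$ below $\lambda$. The form of the limits shows that
\[
m_2(r/2)\le2^{-1/\lambda'}m_2(r)+o\bigl(m_1(r)+m_2(r)\bigr).
\]
On the other hand, every limit $v$ of $g(r\zeta)/g(re_j)$ in $S_j$ is positive and harmonic. So $v(xe_j)/x^{1/\lambda_j}$ is nonincreasing in $x$, again by the Herglotz representation. Hence $m_1(r/2)\ge(2^{-1/\lambda}-o(1))m_1(r)$. The ratio $p=m_2/m_1$ thus satisfies
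\[
p(r/2)\le\bigl(2^{1/\lambda-1/\lambda'}+o(1)\bigr)p(r)+o(1).
\]
Since $2^{1/\lambda-1/\lambda'}<1$, it follows that $p(r)\to0$.
\end{proof}

In particular $g^*(2r)/g^*(r)\to2^{1/\lambda}$. Consequently $g^*(r)=r^{1/\lambda+o(1)}$ and $r_n=n^{-\lambda+o(1)}$, and for each $\beta>1/\lambda$,
\begin{equation}\label{potter}
g^*(t)\le C_\beta(t/r)^\beta g^*(r)\qquad(0<r\le t\le\delta).
\end{equation}

The next lemma allows us to thicken the distant part of $K$, about which nothing is assumed. Its proof is a boundary Harnack iteration in the manner of De Silva and Savin \cite{DSS}.

\begin{lemma}\label{lem:far}
For $s>0$ let $K_s$ be the union of $K$ and the closed $s$-neighborhood of $K\setminus D(0,\delta/2)$. Given $\gamma\in(0,1)$, there is an $s>0$ such that
\[
(1-\gamma)g-o(g^*(r))\le g_{K_s}\le g\quad\text{on }D(0,r),\text{ as }r\to0 .
\]
\end{lemma}

\begin{proof}
The right inequality holds everywhere. Fix $r_0<\delta/16$ such that \eqref{har1}--\eqref{har3} hold for $r\le r_0$, and let $s<\delta/4$. The function $w=g_{K_s}-(1-\gamma)g$ is continuous in $D(0,\delta/4)$, zero on $K$ and harmonic off $K$. So $w^-=\max(-w,0)$ is subharmonic there. Put
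\[
b(r)=\max_{|z|\le r}w^-,\qquad p(r)=\min_jw(re_j),\qquad\kappa=\min\bigl(1/C_\eta,1/(2A)\bigr).
\]
As $s\downarrow0$, $g_{K_s}$ increases to $g$, uniformly on $\overline{D(0,2r_0)}$ by Dini's theorem. So we can fix $s$ such that
\begin{equation}\label{induct}
b(2r)\le\kappa\,p(r)
\end{equation}
holds for $r=r_0$.

Suppose that \eqref{induct} holds for some $r\le r_0$. Apply \eqref{har2} and \eqref{har1} to $w+b(2r)\ge0$. The first shows that $w\ge0$ at the points in \eqref{har2}. The second shows that $p(r/2)\ge p(r)/A-b(2r)\ge p(r)/(2A)$. Now \eqref{har3} for $w^-$ gives $b(r)\le b(2r)/(2A)$. Hence \eqref{induct} holds for $r/2$.

By induction, $b(2^{-l}r_0)\le C(2A)^{-l}$, whereas $g^*(2^{-l}r_0)\ge cA^{-l}$ by \eqref{har1}. Thus $b(r)=o(g^*(r))$.
\end{proof}

\subsection{Polynomials with a prescribed scaling limit}

\begin{theorem}\label{thm:scaling}
Let $K=\widehat K$ be thick and have a tangent cone at $a$. Let $n\to\infty$ through a sequence along which $ng(a+r_n\zeta)\to h(\zeta)$, with $h$ as in \eqref{hform}. Consider the sequences of polynomials $P_n$ with $\deg P_n\le n$ and $\|P_n\|_K\le1$. For each of them, the functions $P_n(a+r_n\zeta)$ form a normal family with all limits in $\cB(h)$. Conversely, each $f\in\cB(h)$ is the locally uniform limit of $P_n(a+r_n\zeta)$ for one such sequence.
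\end{theorem}

\begin{proof}
The first assertion follows from the Bernstein--Walsh inequality. For the converse we may assume that $a=0$, $\lambda_1=\lambda$, $c_1=1$ and $e_1=1$. Put $K^n=K/r_n$.

Fix $t,\eps\in(0,1)$ and $R_1>0$, and let $f_t(\zeta)=f(t\zeta)$. By a diagonal argument and a normalization, it is enough to find, for all large $n$, polynomials $Q$ of degree at most $n$ with
\begin{equation}\label{goal}
\|Q\|_{K^n}\le e^\eps+\eps,\qquad|Q-f_t|\le\eps\ \text{ on }D(0,R_1).
\end{equation}
Define $\gamma$ by $t^{1/\lambda}=1-2\gamma$, so that $|f_t|\le e^{(1-2\gamma)h}$. Take $s$ from Lemma \ref{lem:far} and put $u_n(\zeta)=ng_{K_s}(r_n\zeta)$. Then, locally uniformly,
\begin{equation}\label{un}
(1-\gamma)h-o(1)\le u_n\le h+o(1).
\end{equation}

\emph{First step: disks on which $u_n$ is small.} Let $B=(1+1/\lambda)/\alpha$. We claim that for some $c\le1$ and all large $n$,
\begin{equation}\label{disks}
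u_n\le1\quad\text{on }D\bigl(\zeta,c(1+|\zeta|)^{-B}\bigr),\qquad\zeta\in K^n .
\end{equation}
If $|r_n\zeta|\ge\delta/2$, then $u_n=0$ on $D(\zeta,s/r_n)$. Otherwise, Lemma \ref{lem:holder} and \eqref{potter} give, for $\sigma\le1$,
\[
\sup_{D(\zeta,\sigma)}u_n\le C_0\sigma^\alpha ng^*\bigl(r_n(1+|\zeta|)\bigr)\le C\sigma^\alpha(1+|\zeta|)^{1+1/\lambda}.
\]
This proves \eqref{disks}.

\emph{Second step: the weight.} Let $N=B+2$ and $\mu_n=\Delta u_n/2\pi$. By Jensen's formula and \eqref{un},
\[
\liminf_n\mu_n(D(0,R))\ge(cR^{1/\lambda}-1)/\log R\qquad(R>1).
\]
So there is an $R_0\ge1$ such that, for large $n$, we can choose a measure $\mu_n'\le\mu_n$ of mass $N$ carried by $D(0,R_0)$. The function
\[
\varphi_n(\zeta)=u_n(\zeta)-\int\log|\zeta-\xi|\,d\mu_n'(\xi)
\]
is subharmonic. With $C$ independent of $n$,
\begin{equation}\label{weight}
\bigl|\varphi_n(\zeta)-u_n(\zeta)+N\log(1+|\zeta|)\bigr|\le C\qquad(\zeta\in\bC).
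\end{equation}
The lower estimate for $\varphi_n$ is clear everywhere, and so is the upper one for $|\zeta|\ge2R_0$. For $|\zeta|<2R_0$ the upper estimate follows from the maximum principle, \eqref{un} and $u_n\ge0$.

\emph{Third step: an approximate solution.} Let $R$ be large. From now on, constants do not depend on $R$ or $n$. On $\bC\setminus[R,\infty)$ put
\[
b(\zeta)=\exp\bigl(\eps-\eps(1-\zeta/R)^{1/3}\bigr),\qquad\text{so that}\quad|b|\le e^\eps\exp\bigl(-\tfrac\eps2|1-\zeta/R|^{1/3}\bigr).
\]
Choose a smooth $\chi$ with compact support in $D(0,2R^2)\setminus[R,\infty)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C$. Choose it equal to $1$ at the points of $D(0,R^2)$ whose distance from $[R,\infty)$ is at least $1$. Put
\[
\Phi=\chi bf_t,\qquad\psi=\bar\partial\Phi=bf_t\,\bar\partial\chi .
\]
At a point of the support of $\psi$ there are two possibilities. Either $|\zeta|\ge R^2$, and then $|b|\le C\exp(-cR^{1/3})$. Or $\zeta$ is within $1$ of $[R,\infty)$, and then $h\ge R^{1/2}/2$. In both cases $|\psi|\le C\exp(-cR^{1/3})e^{(1-\gamma)h}$. By \eqref{un}, for $n\ge n(R)$,
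\begin{equation}\label{psi}
|\psi|\le C\exp(-cR^{1/3})\,e^{u_n}.
\end{equation}

\emph{Fourth step: the correction.} Put $\eps_R=R^{2N+2}\exp(-cR^{1/3})$, which tends to $0$ as $R\to\infty$. By (H), \eqref{weight} and \eqref{psi}, there is a $v$ with $\bar\partial v=\psi$ and
\begin{equation}\label{L2}
\int|v|^2e^{-2u_n}(1+|\zeta|)^{2N-4}\,dA\le C\eps_R^2 .
\end{equation}
The function $Q=\Phi-v$ is entire. Near infinity $Q=-v$ and $u_n=n\log|\zeta|+O(1)$. So \eqref{L2} shows that $Q$ is a polynomial of degree at most $n$.

The Cauchy--Pompeiu formula, averaged over radii, gives
\[
|v(\zeta)|\le\sigma^{-1}\|v\|_{L^2(D(\zeta,\sigma))}+2\sigma\sup_{D(\zeta,\sigma)}|\psi| .
\]
For $\zeta\in K^n$ use the disk in \eqref{disks} and recall that $N-2=B$. For $|\zeta|<R_1$ use $\sigma=1$ and \eqref{un}. In both cases \eqref{psi} and \eqref{L2} give $|v(\zeta)|\le C\eps_R$.

Since $g(r_n\zeta)=0$ on $K^n\cap D(0,2R^2)$, we have $h=o(1)$ there. Hence $\|\Phi\|_{K^n}\le e^\eps+o(1)$ as $n\to\infty$. Finally, $\Phi\to f_t$ uniformly on $D(0,R_1)$ as $R\to\infty$. Taking first $R$ and then $n$ large, we obtain \eqref{goal}.
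\end{proof}

\subsection{Asymptotically sharp Markov-type inequalities}

\begin{theorem}\label{thm:point}
Let $\widehat K$ be thick and have a tangent cone at $a$. Suppose that $\lambda=\lambda(a)\ge1$, or that only one sector has opening $\pi\lambda$. Then
\[
\lim_{n\to\infty}r_n^kM_{n,k}(a)=\Lambda_k(\lambda).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:limit} and Theorem \ref{thm:scaling}, every sequence of degrees has a subsequence along which $r_n^kM_{n,k}(a)$ tends to $\max_{f\in\cB(h)}|f^{(k)}(0)|$, for some $h$ of the form \eqref{hform}. If there is one widest sector, then $h$ is a rotation of $h^\lambda$. Otherwise $\lambda=1$ and the sectors are two opposite half-planes. After a rotation, $h^1\le h\le|\re\zeta|$, and the maximum is $1$ by (B).
\end{proof}

Thickness cannot be omitted. The set $K=[-1,0]\cup\{1,\frac12,\frac13,\dots\}$ has the tangent cone $\bR$ at $0$, and the same Green's function as $[-1,0]$. Its scaling limits have order at most $1/2$ and are bounded on $\bR$, so they are constant. Thus $r_n^kM_{n,k}(0)\to0$.

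We turn to norm estimates, as in \eqref{KNineq}. Let $J\subset K$ be compact. Suppose that in a neighborhood of $J$ the set $K$ coincides with a finite union of $C^1$ arcs which meet only at endpoints. The arcs issuing from a point $a\in J$ cut a small disk into curvilinear sectors, and each of these lies either in $\widehat K$ or in its complement. So $\widehat K$ is thick at $a$. Either it has a tangent cone there, or $(\widehat K-a)/r$ tends to the whole plane; in the latter case we put $\lambda(a)=0$. Only finitely many points of $J$ have $\lambda(a)>1$.

\begin{theorem}\label{thm:norm}
In this situation suppose that $\lambda=\max_{a\in J}\lambda(a)>1$. Let $d_n$ be the minimum of $r_n(a)$ over the points $a\in J$ with $\lambda(a)=\lambda$. Then
\[
\lim_{n\to\infty}d_n^kM_{n,k}(J)=\Lambda_k(\lambda).
\]
\end{theorem}

\begin{proof}
The lower estimate follows from Theorem \ref{thm:point}. For the upper one let $\|P_n\|_K\le1$ and $z_n\in J$. Passing to a subsequence, assume that $z_n\to a$, and put $t_n=|z_n-a|$.

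We first show that for every $\beta<1$ and all $z\in K$ near $a$,
\begin{equation}\label{flat}
\sup_{D(z,s)}g\le C(s/t)^\beta g^*(2t),\qquad0<s\le t=|z-a| .
\end{equation}
Let $u\le t$ and $\eta>0$. If $t$ is small, then the diameter of $D(z,u/2)$ tangent to the arc through $z$ lies within $\eta u$ of that arc. By Lemma \ref{lem:holder}, $g\le C\eta^\alpha\sup_{D(z,u)}g$ on this diameter. Estimating harmonic measure in the two half-disks, we obtain
\[
\sup_{D(z,qu)}g\le C(\eta^\alpha+q)\sup_{D(z,u)}g\qquad(0<q<1/4).
\]
Choose $q$, and then $\eta$, so that $C(\eta^\alpha+q)\le q^\beta$. Iteration proves \eqref{flat}.

Suppose that $\lambda(a)<\lambda$. Take $\beta\in(1/\lambda,1)$ with $\beta\lambda(a)<1$. Then $g^*(r)\le Cr^\beta$; when $\lambda(a)=0$ this holds because Lemma \ref{lem:holder} gives $g^*(r)\le o(1)g^*(2r)$. Together with \eqref{flat}, this shows that $g\le Cs^\beta$ on $D(z_n,s)$ for all small $s$. The Bernstein--Walsh inequality and Cauchy's estimate with $s=n^{-1/\beta}$ yield $|P_n^{(k)}(z_n)|\le Cn^{k/\beta}$. This is $o(d_n^{-k})$, because $d_n=n^{-\lambda+o(1)}$.

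Suppose now that $\lambda(a)=\lambda$, so that $r_n=r_n(a)\ge d_n$. If $t_n/r_n\to\infty$, take $1/\lambda<\beta'<\beta<1$ and $s=r_n(t_n/r_n)^{1-\beta'/\beta}$. By \eqref{flat} and \eqref{potter}, $ng\le C$ on $D(z_n,s)$. Hence $|P_n^{(k)}(z_n)|\le Cs^{-k}=o(r_n^{-k})$.

In the remaining case we may assume that $(z_n-a)/r_n\to\zeta_0\in\Sigma$ and $P_n(a+r_n\zeta)\to f$. Then $r_n^k|P_n^{(k)}(z_n)|\to|f^{(k)}(\zeta_0)|$, which is at most $\Lambda_k(\lambda)$ by \eqref{translate}.
\end{proof}

Taking $J=K$ gives the global Markov inequality for any finite system of piecewise $C^1$ arcs and curves which has an endpoint or an outward corner on its outer boundary. With slightly more smoothness, the scale is a pure power of $n$.

\begin{corollary}\label{cor:smooth}
Suppose that the arcs at $a$ are of class $C^{1+\eps}$ and that $\lambda=\lambda(a)>0$. Then $\kappa=\lim_{r\to0}g^*(r)/r^{1/\lambda}$ exists and is finite and positive. Under the hypothesis of Theorem \ref{thm:point},
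\[
M_{n,k}(a)=(1+o(1))\,\Lambda_k(\lambda)\,(\kappa n)^{k\lambda}.
\]
In particular, let $J$ be a closed subarc of a $C^{1+\eps}$ arc on the outer boundary of $K$, and let $K$ coincide with that arc near $J$. If $J$ contains exactly one endpoint $a$ of the arc, then
\begin{equation}\label{arcsM}
M_{n,k}(J)=(1+o(1))\,n^{2k}\,\frac{2^k\pi^{2k}\,\Omega(K,a)^{2k}}{(2k-1)!!}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\Psi$ map $\bC_+$ conformally onto a widest curvilinear sector outside $\widehat K$, with $\Psi(0)=a$. By reflection, $g\circ\Psi$ is harmonic near $0$ and equals $c\im w+O(|w|^2)$ with $c>0$. By (W), $g(a+re_j)/r^{1/\lambda}$ has a finite positive limit for each such sector. Lemma \ref{lem:limit} now gives the existence of $\kappa$. So $r_n\sim(\kappa n)^{-\lambda}$, and Theorem \ref{thm:point} applies.

At an endpoint $\lambda=2$. By (W), both normal derivatives at $z\in K$ are asymptotic to $\frac\kappa2|z-a|^{-1/2}$. Hence $\kappa=2\pi\Omega(K,a)$, and \eqref{arcsM} follows from Theorem \ref{thm:norm} and \eqref{values}.
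\end{proof}

For trigonometric polynomials no local assumption is needed at the end of a gap.

\begin{theorem}\label{thm:gap}
Let $a\in E$ and $(a,a+2\rho)\cap E=\emptyset$. Then the limit $\tau=\lim_{t\downarrow0}G(a+t)/\sqrt t$ exists in $(0,\infty]$, and
\[
\lim_{n\to\infty}n^{-2k}\sup_{T_n}\frac{|T_n^{(k)}(a)|}{\|T_n\|_E}=\frac{k!}{(2k)!}\,\tau^{2k}.
\]
Under \eqref{IC} we have $\tau=4\pi\Omega(E_\bT,e^{ia})$, and the limit is the constant in \eqref{KNineq}.
\end{theorem}

\begin{proof}
The function
\begin{equation}\label{zw}
z(w)=a-\frac{2\rho w^2}{1-w^2}
\end{equation}
maps $\bC_+$ conformally onto the plane slit along $(-\infty,a]$ and $[a+2\rho,\infty)$. Thus $H(w)=G(z(w))$ is positive and harmonic in $\bC_+$. It is also even and subharmonic in $|w|<1$. Write
\[
H(w)=c\im w+\int\frac{\im w}{|w-t|^2}\,d\mu(t),\qquad w\in\bC_+,
\]
with $c\ge0$ and $\mu\ge0$. Then $H(iy)/y$ increases as $y\downarrow0$. So $\tau$ exists, and
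\begin{equation}\label{tausup}
\tau\sqrt{2\rho}=\sup_{y>0}H(iy)/y=c+\int t^{-2}\,d\mu(t).
\end{equation}

For the upper estimate we may assume that $\tau<\infty$. The area integral of $\im w/|w-t|^2$ over $D(0,r)\cap\bC_+$ is at most $Cr^3/t^2$, as one sees by treating $|t|\ge2r$ and $|t|<2r$ separately. The mean value inequality therefore gives $H(w)\le C|w|$ near $0$. That is, $G(z)\le C|z-a|^{1/2}$ near $a$. Since $|w-t|\ge|t|\im w/|w|$, dominated convergence gives
\[
nG(a+\zeta/n^2)\to\tau\re\sqrt\zeta\qquad(\zeta\notin(-\infty,0]).
\]
By \eqref{ellipse}, if $\|T_n\|_E\le1$, then the functions $T_n(a+\zeta/(\tau n)^2)$ form a normal family with limits in $\cB(h^2)$. The upper estimate follows from \eqref{values}.

Next assume \eqref{IC}. Then $K=E_\bT$ equals its hull, is thick at $e^{ia}$, and has a ray as its tangent cone there. Since $g(e^{it})=G(t)/2$ for real $t$, Corollary \ref{cor:smooth} and its proof give $\tau/2=\kappa=2\pi\Omega(E_\bT,e^{ia})$ and $r_{2n}\sim(\tau n)^{-2}$. Theorem \ref{thm:scaling} provides polynomials with $\|P_{2n}\|_K\le1$ and $P_{2n}(e^{ia}(1+ir_{2n}\zeta))\to\cosh\sqrt\zeta$. Let $T_n^*$ be the real trigonometric polynomial $\re\bigl(e^{-in(t-a)}P_{2n}(e^{it})\bigr)$. Then
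\begin{equation}\label{Tstar}
\|T_n^*\|_E\le1,\qquad T_n^*(a+\zeta/n^2)\to\cosh\tau\sqrt\zeta\quad\text{locally uniformly}.
\end{equation}
This proves the lower estimate under \eqref{IC}.

In general, add to $E$ the periodic translates of $[a-\eps,a]$, and denote the corresponding objects by $H_\eps$ and $\tau_\eps$. Enlarging the set can only decrease the supremum in the theorem. So the lower limit is at least $k!\,\tau_\eps^{2k}/(2k)!$. As $\eps\downarrow0$ the enlarged sets decrease to $E$, so $H_\eps(iy)\uparrow H(iy)$ for each $y>0$. By \eqref{tausup}, $\tau_\eps\uparrow\tau$, whether $\tau$ is finite or not.
\end{proof}

\subsection{Exact Markov-type inequality}

Both exact inequalities rest on the following comparison.

\begin{lemma}\label{lem:compare}
Let $\theta$ be holomorphic in $\bC_+$ with $\im\theta>0$. Suppose that it continues holomorphically across an open interval $I$, on which it is real. Let $L=\sum_{j=0}^ml_j(d/dw)^j$ have real constant coefficients, with $m\ge1$ and $l_m\ne0$, and let $I_0\subset I$ be compact.

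Then there is an $n_0$ such that the following holds for $n\ge n_0$ and $x\in I_0$. If $F$ is holomorphic in $\bC_+$ and across $I$, is real on $I$, and satisfies $g_{[-1,1]}(F)\le n\im\theta$ in $\bC_+$, then
\[
|LF(x)|\le|Le^{in\theta}(x)| .
\]
Equality holds only if $F=\cos(n\theta+c)$ with a real $c$ for which $L\sin(n\theta+c)(x)=0$.
\end{lemma}

\begin{proof}
We may assume that $l_m>0$. Note that $\theta'>0$ on $I$. Choose a real $c$ with $Le^{i(n\theta+c)}(x)=|Le^{in\theta}(x)|$, and put $X=\cos(n\theta+c)$, $Y=\sin(n\theta+c)$. Then $LX(x)=|Le^{in\theta}(x)|$ and $LY(x)=0$.

For $w\in\bC_+$, the value $F(w)$ lies in the convex set $\{g_{[-1,1]}\le n\im\theta(w)\}$. Its boundary is an ellipse through $X(w)$, with outer normal $-iY(w)$ at that point. Therefore $\im\bigl((F-X)/Y\bigr)\ge0$ in $\bC_+$, and
\[
\frac{F-X}{Y}=b_0+b_1(w-x)+\int\Bigl(\frac1{t-w}-\frac t{1+t^2}\Bigr)d\mu(t)
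\]
with $b_0$ real, $b_1\ge0$ and $\mu\ge0$. The left side is meromorphic across $I$ and real there. So on $I$ the measure $\mu$ is carried by the zeros of $Y$. Multiplying by $Y$ and using $LY(x)=0$, we get
\begin{equation}\label{repr}
LF(x)=LX(x)+b_1L\bigl[(w-x)Y\bigr](x)+\int L\Bigl[\frac Y{t-w}\Bigr](x)\,d\mu(t).
\end{equation}
We show that for large $n$ the coefficient of $b_1$ is negative, and so is the integrand whenever $t\notin I$ or $Y(t)=0$.

Introduce $\xi=n\theta'(x)(w-x)$ and $y=n\theta'(x)(t-x)$, and write $Y(w)=s_n(\xi)$. After division by a positive number, $F\mapsto LF(x)$ becomes a functional $L_n$ of order $m$ which tends to $(d/d\xi)^m|_{\xi=0}$. The choice of $c$ implies that $i^me^{i(n\theta(x)+c)}\to1$. Thus $s_n(\xi)\to s(\xi)=\sin(\xi-m\pi/2)$ locally uniformly. All these limits are uniform in $x\in I_0$. In particular,
\[
L_n[\xi s_n]\to ms^{(m-1)}(0)=-m,
\]
which settles the coefficient of $b_1$. Since $L_ns_n=0$, we also have
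\[
L_n\Bigl[\frac{s_n}{y-\xi}\Bigr]=\sum_{j=1}^my^{-j-1}L_n[\xi^js_n].
\]
This is negative for $|y|\ge y_0$ and large $n$, with $y_0$ fixed.

If $|y|<y_0$ and $n$ is large, then $t\in I$, so $y$ is a zero of $s_n$. By compactness it is enough to consider the limit function $s$ and a zero $y$ of $s$. Then $s(\xi)=\pm\sin(\xi-y)$, with the sign of $\cos(y-m\pi/2)$. Writing $\sin v/v=\int_0^1\cos uv\,du$, we find
\[
\frac{d^m}{d\xi^m}\,\frac{s(\xi)}{y-\xi}\Big|_{\xi=0}=-\int_0^1(1-u)^m\cos uy\,du .
\]
For $m=1$ we have $\cos y=0$, and the last integral is $y^{-2}$. For $m\ge2$ it is clearly positive if $y=0$. If $y\ne0$, two integrations by parts turn it into
\[
\frac{m(m-1)}{y^2}\int_0^1(1-u)^{m-2}(1-\cos uy)\,du>0 .
\]

Now \eqref{repr} gives $LF(x)\le LX(x)$, and the same holds for $-F$. If $LF(x)=LX(x)$, then $b_1=0$ and $\mu=0$, so $F=X+b_0Y$. Since $|F|\le1$ on $I$, and $n\theta(I)$ has length greater than $2\pi$ for large $n$, it follows that $b_0=0$.
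\end{proof}

Assume \eqref{IC}. With $z(w)$ from \eqref{zw}, the function $H=G\circ z$ vanishes on $I=(-1/\sqrt2,1/\sqrt2)$. Hence $H=\im\theta$ in $\bC_+$ for a function $\theta$ as in Lemma \ref{lem:compare}, with $\theta(0)=0$. Since $H(-\bar w)=H(w)$, the function $\theta$ is odd near $0$. On the gap we have $G^2=-\theta^2$, so $G^2$ continues from the gap to a function holomorphic at $a$. The same is then true of $\cosh nG=\sum_j(nG)^{2j}/(2j)!$. Put
\[
A_{n,k}=\frac{d^k}{dt^k}\cosh nG(t)\Big|_{t=a+}.
\]
This is a polynomial in $n^2$ of degree $k$ without constant term. With $\Omega=\Omega(E_\bT,e^{ia})$, we have $G(t)^2=16\pi^2\Omega^2(t-a)+\cdots$, so
\[
A_{n,1}=8\pi^2\Omega^2n^2,\qquad A_{n,k}=\frac{8^k\pi^{2k}\Omega^{2k}}{(2k-1)!!}\,n^{2k}+O(n^{2k-2}).
\]

Among the real trigonometric polynomials of degree at most $n$ with norm at most $1$ on $E$, let $R_n$ be one with the largest value at $a+\rho$. It is the trigonometric analogue of the residual polynomials studied in \cite{CSZ}.

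\begin{theorem}\label{thm:exact}
Let $E$ satisfy \eqref{IC}. There is an $n_0=n_0(E,a,\rho,k)$ such that for $n\ge n_0$ every trigonometric polynomial $T_n$ of degree at most $n$ satisfies
\begin{equation}\label{exactM}
\|T_n^{(k)}\|_{[a-\rho,a]}\le R_n^{(k)}(a)\,\|T_n\|_E\le A_{n,k}\,\|T_n\|_E .
\end{equation}
The first inequality is an equality exactly for the constant multiples of $R_n$. Furthermore, $R_n^{(k)}(a)/A_{n,k}\to1$, and $R_n^{(k)}(a)=A_{n,k}$ if and only if $R_n=\cosh nG$ on $(a,a+2\rho)$.
\end{theorem}

\begin{proof}
\emph{First step: comparison with $A_{n,k}$.} Near $a$, $w^2$ is a holomorphic function of $z$ with a simple zero. For $F(w)=\sum a_jw^j$, let $LF(0)$ be the $k$-th derivative of $\sum a_{2j}w^{2j}$ with respect to $z$ at $z=a$. This defines an operator as in Lemma \ref{lem:compare}, of order $m=2k$. Because $\theta$ is odd,
\[
Le^{in\theta}(0)=L\cos n\theta\,(0)=A_{n,k},
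\]
which is positive for large $n$. By \eqref{ellipse}, the lemma applies to $F=R_n\circ z$. It gives $R_n^{(k)}(a)\le A_{n,k}$, with equality only if $F=\cos n\theta$, that is, $R_n=\cosh nG$ on the gap. The converse is obvious.

\emph{Second step: the structure of $R_n$.} Put $t_0=a+\rho$. There are points $t_0>x_0>x_1>\dots>x_{2n}>t_0-2\pi$ in $E$ with $R_n(x_j)=(-1)^j$. This is the usual alternation argument. Give each point of $E$ where $|R_n|=1$ the sign of $R_n$, and give $t_0$ the sign minus. If these signs changed at most $2n$ times around the period, some trigonometric polynomial $W$ of degree at most $n$ would have the opposite signs. Then $R_n+\eps W$ would be admissible for small $\eps>0$, and larger at $t_0$.

Lagrange's formula for these nodes reads
\[
T_n=\sum_{j=0}^{2n}T_n(x_j)\ell_j,\qquad\ell_j(t)=\prod_{i\ne j}\frac{\sin\frac{t-x_i}2}{\sin\frac{x_j-x_i}2}.
\]
On $(x_0,x_{2n}+2\pi)$ we have $(-1)^j\ell_j>0$. Hence $R_n=\sum|\ell_j|>\sum\ell_j=1$ there, so this interval misses $E$ and $x_0=a$. It also follows that $R_n$ is unique, and that it is extremal at every point of the gap.

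Thus $T_n^*\le R_n\le\cosh nG$ on the gap, with $T_n^*$ from \eqref{Tstar}. By normality and the identity theorem,
\begin{equation}\label{Rlimit}
R_n(a+\zeta/n^2)\to\cosh\tau\sqrt\zeta\quad\text{locally uniformly}.
\end{equation}
In particular $R_n^{(k)}(a)/A_{n,k}\to1$.

The polynomial $R_n$ has one zero in each interval $(x_i,x_{i-1})$, and no other zeros modulo $2\pi$. By \eqref{Rlimit} and Hurwitz's theorem, at least $k+1$ of these zeros lie within $Cn^{-2}$ of $a$. So the numbers $d_i=a-x_i\in[0,2\pi-2\rho]$ satisfy
\begin{equation}\label{nodes}
0=d_0<d_1<\dots<d_k\le Cn^{-2}.
\end{equation}

\emph{Third step: the inequality at $a$.} We claim that $(-1)^j\ell_j^{(k)}(a)>0$ for all $j$ when $n$ is large. Up to a positive constant factor,
\[
(-1)^j\ell_j(a+t)=p\bigl(\tan\tfrac t2\bigr)\,q(t),\qquad p(s)=\prod_{i\ne j,\ d_i\le\pi/2}\bigl(s+\tan\tfrac{d_i}2\bigr)=\sum_lp_ls^l .
\]
Here $q$ is a product of $2n$ factors, each equal to $\cos\frac t2$ or to $\cos\frac t2+\cot\frac{d_i}2\sin\frac t2$ with $d_i>\pi/2$. These cotangents are bounded. So $q(0)=1$ and $|q|\le C$ for $|t|\le1/n$, and the $l$-th Taylor coefficient of $q$ is $O(n^l)$.

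The coefficient $p_l$ is a sum, over the $l$-element sets of indices, of the product of $\tan\frac{d_i}2$ over the remaining indices. Thus $p_l\ge0$, and $p_k>0$ because only $d_0$ vanishes. For $l\le k$, each $(l-1)$-element set omits some index $i\le k$ with $i\ne j$. Adding this index and using \eqref{nodes}, we get $p_{l-1}\le Cn^{-2}p_l$. The coefficient of $t^k$ in $p(\tan\frac t2)q(t)$ is therefore
\[
2^{-k}p_k+O\Bigl(\sum_{l<k}p_ln^{k-l}\Bigr)=2^{-k}p_k\bigl(1+O(1/n)\bigr),
\]
uniformly in $j$. This proves the claim. Consequently
\[
|T_n^{(k)}(a)|\le\|T_n\|_E\sum_j|\ell_j^{(k)}(a)|=R_n^{(k)}(a)\,\|T_n\|_E ,
\]
with equality only for the multiples of $R_n$.

\emph{Fourth step: the other points.} Suppose that for infinitely many $n$ there are real $T_n$ with $\|T_n\|_E\le1$, and points $t_n\in[a-\rho,a)$, such that $T_n^{(k)}(t_n)\ge R_n^{(k)}(a)$. The function $G$ is at most the corresponding function for the single arc $[a-2\rho,a]$. So $G(z)\le C|z-t_n|^{1/2}$ in a disk of fixed radius about $t_n$. Along a subsequence, $T_n(t_n+\zeta/(\tau n)^2)$ converges to an entire function $f$ of order at most $1/2$. By \eqref{Rlimit}, $f^{(k)}(0)\ge\Lambda_k(2)$.

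If $n^2(a-t_n)$ were unbounded along this subsequence, $f$ would be bounded on $\bR$, hence constant. So we may assume that $(\tau n)^2(a-t_n)\to\xi\in[0,\infty)$. By the proof of Theorem \ref{thm:gap}, $f(\cdot+\xi)\in\cB(h^2)$. By \eqref{translate}, $f\in\cB(h^2)$ as well. Thus $f$ is a real extremal function, and $f=\cosh\sqrt\zeta$. Since $|f|\le1$ on $(-\infty,\xi]$, we must have $\xi=0$.

As $f^{(k+1)}(0)>0$, it follows that $T_n^{(k+1)}>0$ on $[t_n,a]$ for large $n$. Hence $T_n^{(k)}(a)>T_n^{(k)}(t_n)\ge R_n^{(k)}(a)$, contrary to the third step. So for large $n$ the inequality is strict at all points of $[a-\rho,a)$.
\end{proof}

The bound $A_{n,k}$ is attained if $E$ is a T-set, that is, $E=\{|U_N|\le1\}$ for a real trigonometric polynomial $U_N$ of degree $N$ which takes each of the values $\pm1$ at $2N$ real points of a period (with multiplicity), and if $N$ divides $n$. In that case $\cosh nG$ is a Chebyshev polynomial composed with $\pm U_N$.

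The threshold $n_0$ cannot be independent of $E$. For the single arc $[-\beta,\beta]$ we have $A_{n,1}=2n^2\cot(\beta/2)$, which is Videnskii's constant. For fixed $n$ this tends to $0$ as $\beta\to\pi$, while $\sin n(t-\beta)$ has derivative $n$ at $\beta$.

\section{Higher order Bernstein-type inequalities and their sharpness}\label{sec:bern}

At inner points of $E$, it was proved in \cite{KN} that the asymptotically sharp factor for the $k$-th derivative is $n^kV(t)^k$, where $V(t)=2\pi\omega_{E_\bT}(e^{it})$. For $k=1$ no error term is needed, by a theorem of Lukashov \cite{Luk}. The next result extends the Duffin--Schaeffer inequality \cite{DS} to general sets, for large degrees.

\begin{theorem}\label{thm:exactB}
Let $E_0$ be a closed interval in the interior of $E$, and let $\Theta$ be a primitive of $V$ near $E_0$. There is an $n_0=n_0(E,E_0,k)$ such that for $n\ge n_0$ and $t\in E_0$, every trigonometric polynomial of degree at most $n$ satisfies
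\begin{equation}\label{exactB}
|T_n^{(k)}(t)|\le\Bigl|\frac{d^k}{dt^k}e^{in\Theta(t)}\Bigr|\,\|T_n\|_E .
\end{equation}
The factor on the right is $n^kV(t)^k(1+O(n^{-2}))$, uniformly on $E_0$.
\end{theorem}

\begin{proof}
Let $\theta$ be holomorphic in $\bC_+$ with $\im\theta=G$. It continues across an open interval $I\subset E$ containing $E_0$, and there it is real with $\theta'=V$. By \eqref{ellipse}, Lemma \ref{lem:compare} applies with $L=(d/dw)^k$ and gives \eqref{exactB}.

Next, $e^{-in\Theta}(e^{in\Theta})^{(k)}$ is a polynomial in $in$ with real coefficients and leading term $(inV)^k$. Its second term is orthogonal to the first, which gives the last assertion.
\end{proof}

For a T-set and $N\mid n$, some $\cos(n\Theta+c)$ is a trigonometric polynomial of degree $n$ and norm $1$ on $E$. It gives equality in \eqref{exactB} at every zero of the $k$-th derivative of $\sin(n\Theta+c)$.

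Finally, we prove the formula conjectured in \cite[Problem 3]{Survey}, for derivatives of all orders.

\begin{theorem}\label{thm:arcsB}
Let $K\subset\bC$ be compact. Let $J$ be a closed subarc of a $C^{1+\eps}$ arc on the outer boundary of $K$. Suppose that $J$ contains no endpoint of that arc and that $K$ coincides with the arc near $J$. Put
\[
\sigma(z)=\max\Bigl(\frac{\partial g(z)}{\partial\mathbf n_+},\frac{\partial g(z)}{\partial\mathbf n_-}\Bigr).
\]
Then, uniformly in $z\in J$ and in the polynomials $P_n$ of degree at most $n$,
\[
|P_n^{(k)}(z)|\le(1+o(1))\,n^k\sigma(z)^k\,\|P_n\|_K .
\]
At no point of $J$ can $\sigma(z)$ be replaced by a smaller number.
\end{theorem}

\begin{proof}
By (W) and reflection, $\nabla g$ extends continuously to the arc from either side, and $\sigma$ is continuous and positive on $J$. Let $z_n\to z$ in $J$ and $\|P_n\|_K\le1$, and let $e$ be a unit tangent at $z$. Then, locally uniformly,
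\[
ng(z_n+e\zeta/n)\le\sigma(z)|\im\zeta|+o(1).
\]
So the functions $P_n(z_n+e\zeta/n)$ form a normal family, and every limit $f$ satisfies $|f|\le e^{\sigma(z)|\im\zeta|}$. By (B), $|f^{(k)}(0)|\le\sigma(z)^k$. This proves the uniform upper estimate. Sharpness is Corollary \ref{cor:smooth} with $\lambda=1$ and $\kappa=\sigma(z)$.
\end{proof}

\end{document}
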